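\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\title{Fiscal Dominance and Global Determinacy: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Piergallini (2026) shows that, in a nonlinear New Keynesian economy,
a locally determinate monetary-fiscal regime is globally determinate only when
primary surpluses do not respond to real debt. I give a short proof of this
theorem, based on one inequality that compares two solutions of the model. The
inequality eliminates hyperinflations and deflations together, yields
convergence along the stable arm, and makes the value of surpluses monotone.
The indeterminacy caused by an active interest-rate rule follows as a
corollary. The proof uses neither the stable manifold theorem nor a
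classification of regions of the phase plane. An energy function gives the
remaining dynamics under the active rule. It also shows that the connection
from the target to the liquidity trap, a side result of the original paper,
needs an extra assumption.
\end{abstract}

\section{Introduction}

Since Leeper (1991), monetary and fiscal rules have been sorted into two
locally determinate combinations: active money with passive fiscal policy, and
passive money with active fiscal policy. Local determinacy is understood in the
sense of Blanchard and Kahn (1980), who discard unbounded solutions.
Optimizing households need not discard them. Benhabib, Schmitt-Groh\'e and
Uribe (2001) find equilibria in the first regime that lead to a liquidity
trap, and Cochrane (2011) questions the exclusion of explosive inflation.

Piergallini (2026) settles the global question for both regimes in an economy
with Rotemberg (1982) pricing. Any positive response of surpluses to debt
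leaves a continuum of equilibria. With passive money and no response, the debt
valuation equation of the fiscal theory (Sims, 1994; Woodford, 1995; Cochrane,
2023) admits at most one.\footnote{That a positive response secures the
intertemporal budget constraint goes back to Bohn (1998); see also Cochrane
(2023, Sec.~5.4). According to Piergallini's account, Kaplan (2026) studies
uniqueness under bounds on inflation. No such bound is imposed here.} His is
the only proof I know. Under passive money it takes the stable arm from the
saddle-point structure, follows trajectories through four regions, estimates
hyperinflations and deflations separately, and proves by cases that the
valuation is monotone. Under active money it uses Bendixson's criterion, a
chain of a priori bounds, the Poincar\'e--Bendixson theorem, and a winding
number.

I compare paths in pairs instead. Let $X$ and $P$ be the differences between
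two paths in log marginal utility and in inflation. Under passive money,
$e^{-rt}XP$ is strictly increasing. If $XP$ is ever nonnegative, $|X|$ grows
exponentially. Productive capacity bounds marginal utility from below, so on
one of the two paths it explodes, and that path violates the no-Ponzi
condition. Two equilibria must therefore have $XP<0$ at all dates. But then one
of them discounts every future surplus more heavily than the other, and the
same exogenous surpluses cannot back the same debt on both. This is the whole
uniqueness argument. The same inequality, together with the connectedness of
the real line, gives existence and convergence. It also covers the active rule,
which is passive near the liquidity trap.

The tools are classical. Monotonicity of the product of state and costate
differences comes from the theory of convex Hamiltonian systems (Rockafellar,
1973, 1976; Cass and Shell, 1976; Brock and Scheinkman, 1976). The existence
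step is a shooting argument in the manner of Wa\.zewski (1947) and Hartman and
Wintner (1951). The use of log marginal utility as a coordinate and the formula
for discounted debt are Piergallini's. My contribution is to reduce his theorem
to these ingredients, all of which are proved below.

Section 2 recalls the model. Section 3 and Appendix A prove the theorem, and
Section 4 concludes. Appendices B and C, which the theorem does not need, treat
the side results on the active rule. One of these, the connection from the
target to the trap, is false as originally stated. I prove it under an extra
assumption and give a counterexample without that assumption.

\section{The Model}

The economy and the definition of equilibrium are those of Piergallini (2026).

\subsection{The Private Sector}

Household-firms discount at rate $r>0$ the flow
$u(c)-z(h)-\frac{\gamma}{2}(\pi_j-\pi^*)^2$. Here $c$ is consumption, $h$ is
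hours, $\pi_j$ is the growth rate of the firm's own price, $\pi^*$ is the
inflation target, and $\gamma>0$. The function $u$ is $C^2$, strictly
increasing and strictly concave, with the Inada properties and
$\sigma(c)\equiv-cu''(c)/u'(c)\ge1$. The function $z$ is strictly increasing
and strictly convex on $[0,\bar h)$, with $z'(0)<\infty$ and $z'(h)\to\infty$
as $h\to\bar h$. Output is $y=f(h)$, where $f$ is strictly increasing and
concave, $f(0)=0$, and $f/f'\to0$ as $h\to0$. Capacity is $\bar y=f(\bar h)$,
and the elasticity of demand is $\eta<-1$.

Marginal cost enters the Phillips curve through
\[
\Gamma(y)=\frac1\gamma\left[|\eta|\,y\,\frac{z'(h)}{f'(h)}
-|1+\eta|\,yu'(y)\right],\qquad h=f^{-1}(y).
\]
The original analysis differentiates $\Gamma$, and I too take it to be $C^1$.
Since $z'/f'$ is positive and increasing and $yu'(y)$ is nonincreasing,
$\Gamma'>0$. Since $\Gamma$ is negative near $0$ and tends to $+\infty$ at
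$\bar y$, it has a unique zero $y^*$.

\subsection{The Public Sector}

The nominal interest rate is $R(\pi)$. The rule $R$ is $C^1$, strictly
increasing and strictly convex, with $R(-\infty)=0$ and $R(\pi^*)=r+\pi^*$.

The rule is \emph{active} if $R'(\pi^*)>1$. The equation $R(\pi)=r+\pi$ then
has exactly one other root, $\pi_L<\pi^*$, and $R'(\pi_L)<1$. As in the
original, I assume in this case that the \emph{liquidity trap} $(y_L,\pi_L)$
exists, that is, $\Gamma(y_L)=r(\pi_L-\pi^*)$ for some $y_L$. The rule is
\emph{passive} if $R'\le\varphi<1$ everywhere.

The primary surplus is $\bar s(t)+\alpha b$, where $b$ is real debt,
$\alpha\ge0$, and $\bar s$ is exogenous and bounded. Fiscal policy is passive
if $\alpha>r$ and active if $\alpha<r$. Under the passive monetary rule it is
also assumed that $\bar s(t)\ge\underline s>0$.

\subsection{Equilibrium}

Initial debt $b_0$ is given, while $y(0)$ and $\pi(0)$ are free. The laws of
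motion are
\[
\dot y=\frac{y}{\sigma(y)}[R(\pi)-\pi-r],\qquad
\dot\pi=r(\pi-\pi^*)-\Gamma(y),\qquad
\dot b=[R(\pi)-\pi-\alpha]b-\bar s .
\]
Let $\Delta(t)=\exp\{-\int_0^t[R(\pi)-\pi]\,dv\}$ and $q=\Delta b$. An
\emph{equilibrium} is a solution defined for all $t\ge0$, with $0<y<\bar y$,
that satisfies the transversality condition $q(t)\to0$. The no-Ponzi condition
is $\lim q\ge0$.

Set $x=\ln[u'(y)/u'(y^*)]$ and $p=\pi-\pi^*$. The variable $x$ decreases with
output and ranges over $(-m,\infty)$, where
$m=\ln[u'(y^*)/u'(\bar y)]$ is finite. The first two equations become
\begin{equation}\label{sys}
\dot x=a(p),\qquad \dot p=rp+g(x),
\end{equation}
where $a(p)=r+\pi-R(\pi)$ and $g(x)=-\Gamma(y)$. Both functions are $C^1$ and
vanish at zero, and $g'>0$.

A \emph{path} is a maximal forward solution of \eqref{sys}. It is
\emph{global} if it exists for all $t\ge0$, and \emph{bounded} if in addition
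$x$ is bounded. The equation for $p$ is linear given $x$. A path can therefore
end at a finite date only if $x$ leaves every compact subset of $(-m,\infty)$.

\section{Global Dynamics}

At the target, the linearized system has the root $r-\alpha$ and a $2\times2$
block with trace $r$ and determinant $-a'(0)g'(0)$. Each of Leeper's two
regimes thus has exactly one stable root, as the Blanchard--Kahn count
requires. The global result is the following.

\begin{theorem}[Piergallini, 2026]
Fix $b_0$. Part (i) concerns the active monetary rule, and parts (ii)--(iv) the
passive one.
\begin{enumerate}
\item[(i)] If $\alpha>0$, the constant path at the target is an equilibrium,
and a continuum of other equilibria converge to the liquidity trap.

\item[(ii)] There is a continuous, strictly increasing curve $\pi=\Pi(y)$,
$0<y<\bar y$, the \emph{stable arm}, along which $(y,\pi)$ converges
monotonically to $(y^*,\pi^*)$. For any $\alpha\ge0$, no path off the arm is an
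equilibrium. Below the arm, output reaches capacity in finite time. Above it,
inflation explodes, and either output vanishes in finite time or the no-Ponzi
condition fails. If $\alpha>0$, every path on the arm is an equilibrium.

\item[(iii)] For $0\le\alpha<r$, let
$V_\alpha(y_0)=\int_0^\infty e^{\alpha t}\Delta(t)\bar s(t)\,dt$, computed
along the path on the arm with $y(0)=y_0$. The function $V_\alpha$ is
continuous and strictly increasing. Its range is a bounded open interval
containing $\int_0^\infty e^{-(r-\alpha)t}\bar s\,dt$. On the arm, debt is
bounded if and only if $b_0=V_\alpha(y_0)$, which defines the \emph{saddle
path}. There $b\to\bar s^*/(r-\alpha)$ whenever $\bar s\to\bar s^*$.

\item[(iv)] If $\alpha=0$, a path on the arm is an equilibrium if and only if
the valuation equation $b_0=V_0(y_0)$ holds. Hence there is exactly one
equilibrium, the saddle path, if $b_0$ is in the range of $V_0$, and there is
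none otherwise.\footnote{For a constant surplus, the interior point given in
(iii) is steady-state debt, as in the original statement. For a time-varying
surplus, it is the present value that must be used.}
\end{enumerate}
\end{theorem}

The proof rests on two general properties. The first concerns debt.
Integrating the equation for $x$ and the equation
$\dot q=-\alpha q-\Delta\bar s$ gives
\begin{equation}\label{debt}
\Delta(t)=e^{-rt+x(t)-x(0)},\qquad
q(t)=e^{-\alpha t}\left[b_0-\int_0^te^{\alpha v}\Delta(v)\bar s(v)\,dv\right].
\end{equation}
On a bounded path $\Delta=O(e^{-rt})$, so
$q=O\bigl((1+t)e^{-\min\{\alpha,r\}t}\bigr)$. Therefore
\begin{equation}\label{ric}
\text{if $\alpha>0$, every bounded path is an equilibrium.}
\end{equation}

The second property concerns pairs of paths. It holds for any system of the
form \eqref{sys} in which
\begin{equation}\label{mon}
a'\ge k\quad\text{for some constant }k>0.
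\end{equation}
The passive rule satisfies \eqref{mon} with $k=1-\varphi$. For two paths, write
$X=x_1-x_2$ and $P=p_1-p_2$.

\begin{lemma}\label{sep}
Assume \eqref{mon}, and suppose that two distinct paths have $XP\ge0$ at some
date. From then on, for as long as both exist, $XP>0$ and $|X|$ increases. If
both paths are global, the larger of $x_1$ and $x_2$ grows at least
exponentially.
\end{lemma}

\begin{proof}
Distinct paths never have $X=P=0$, and $a$ and $g$ are strictly increasing. So
\[
\frac{d}{dt}\left(e^{-rt}XP\right)
=e^{-rt}\bigl\{P[a(p_1)-a(p_2)]+X[g(x_1)-g(x_2)]\bigr\}>0 .
\]
From any later date on, we thus have $XP\ge ce^{rt}$ with $c>0$, and
\[
\frac{d}{dt}X^2=2X[a(p_1)-a(p_2)]\ge2kXP\ge2kc\,e^{rt}.
\]
Hence $X$ keeps its sign and $|X|$ grows exponentially. Finally,
$\max\{x_1,x_2\}>|X|-m$.
\end{proof}

In particular, under \eqref{mon},
\begin{equation}\label{opp}
\text{two distinct bounded paths have $XP<0$ at every date.}
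\end{equation}
Appendix A deduces the existence of the stable arm from Lemma \ref{sep}.

\begin{lemma}\label{arm}
Assume \eqref{mon}. For each $x_0>-m$, exactly one bounded path has $x(0)=x_0$.
Along it, $x$ and $p$ converge monotonically to zero. Its initial value $p(0)$
is a continuous, strictly decreasing function of $x_0$.
\end{lemma}

\subsection{Active Monetary/Passive Fiscal Policy Regime}

Let $(x_L,p_L)$ be the trap, so that $x_L>0>p_L$ and $g(x_L)=-rp_L$. The
function $a$ is concave, and $a'(p_L+\epsilon)>0$ for some $\epsilon>0$. To the
right of $p_L+\epsilon$, replace $a$ by its tangent line at that point. In the
coordinates $(x-x_L,\,p-p_L)$, the modified system has the form \eqref{sys} and
satisfies \eqref{mon}.

Lemma \ref{arm} provides, for each $x(0)$, a path of the modified system that
converges monotonically to the trap. If $x(0)$ is above $x_L$, or slightly
below it, this path stays in the region $p<p_L+\epsilon$ and so solves the true
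system. By \eqref{ric}, all these paths are equilibria, and so is the constant
path at the target. This proves (i).

The rest of the phase portrait is as follows.

\begin{proposition}
Let the monetary rule be active and $\alpha>0$.
\begin{enumerate}
\item[(a)] Every path other than the constant one at the target either
converges to the trap or reaches capacity in finite time. In particular, no
equilibrium has explosive inflation.
\item[(b)] Suppose that $z(h)\to\infty$ as $h\to\bar h$. Then $\pi\to-\infty$
on the paths that reach capacity, and there is an orbit running from the target
to the trap. Equilibria leading to the trap thus start arbitrarily near the
target.
\item[(c)] If $z$ is bounded, there may be no such orbit.
\end{enumerate}
\end{proposition}

Appendices B and C contain the proof. Piergallini (2026) states (b) without the
condition on $z$, which his numerical example satisfies.

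\subsection{Passive Monetary/Active Fiscal Policy Regime}

The bounded paths of Lemma \ref{arm} form the stable arm. By \eqref{ric}, they
are all equilibria when $\alpha>0$.

Now let path 1 start off the arm, and let path 2 be the bounded path with the
same initial output. Since $X(0)=0$, Lemma \ref{sep} applies from date zero.
Thus $X$ and $P$ take the sign of $P(0)$, and $|X|$ increases.

If $P(0)<0$, the larger coordinate is $x_2$, which is bounded. So path 1 is not
global, and it ends with $x_1\to-m$, that is, at capacity.

If $P(0)>0$, either $x_1\to\infty$ in finite time, so that output vanishes, or
$x_1$ grows at least exponentially. In the latter case $\Delta\to\infty$, and
\eqref{debt} gives
\[
q(t)\le|b_0|-e^{-\alpha}\underline s\min_{[t-1,t]}\Delta\longrightarrow-\infty .
\]
In both cases $a(p_1)$ is unbounded above and $\dot P>0$, so inflation
explodes. This proves (ii).

For (iii), take two paths on the arm with initial outputs $y_1>y_2$. By
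\eqref{opp}, $X<0<P$ at every date, so $X$ increases and remains negative.
Hence $\Delta_1/\Delta_2=e^{X(t)-X(0)}$ lies strictly between $1$ and
$e^{-X(0)}$ for all $t>0$. Since surpluses are positive,
\begin{equation}\label{val}
1<\frac{V_\alpha(y_1)}{V_\alpha(y_2)}<\frac{u'(y_2)}{u'(y_1)} .
\end{equation}
So $V_\alpha$ is strictly increasing, continuous and bounded on $(0,\bar y)$,
and its value at $y^*$ is $\int_0^\infty e^{-(r-\alpha)t}\bar s\,dt$. Next,
\eqref{debt} can be rewritten as
\[
b(t)=e^{(r-\alpha)t+x(0)-x(t)}\,[b_0-V_\alpha(y_0)]
+\int_0^\infty e^{-(r-\alpha)v+x(t+v)-x(t)}\,\bar s(t+v)\,dv .
\]
The first term diverges unless $b_0=V_\alpha(y_0)$. The second is bounded, and
tends to $\bar s^*/(r-\alpha)$ if $\bar s\to\bar s^*$. This proves (iii).

\subsection{Pure Fiscal Dominance}

Let $\alpha=0$. By (ii), only paths on the arm can be equilibria. On the arm,
\eqref{debt} gives
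\[
\lim_{t\to\infty}q(t)=b_0-V_0(y_0).
\]
A positive limit violates transversality, and a negative one violates the
no-Ponzi condition. A zero limit is the valuation equation, which by (iii) is
the saddle path. By \eqref{val}, it has exactly one solution $y_0$ when $b_0$
is in the range of $V_0$, and initial inflation is then $\Pi(y_0)$. This proves
(iv) and completes the proof of the theorem.

\section{Discussion and Conclusion}

Under passive money, the proof uses three features of the real block: the real
interest rate falls with inflation at a rate bounded away from zero, $\Gamma$
is increasing, and marginal utility has a positive lower bound. Convexity of
the rule and the zero lower bound play no role. Fiscal policy enters only
through \eqref{debt}. A positive $\alpha$ drives discounted debt to zero on the
whole arm, whereas $\alpha=0$ leaves one equation in one unknown.

The argument also gives two facts that the original leaves unstated or
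illustrates numerically. The stable arm extends over every feasible level of
output. And, by \eqref{val}, an equilibrium with $\alpha=0$ requires
\[
b_0<\frac{u'(y^*)}{u'(\bar y)}\int_0^\infty e^{-rt}\bar s(t)\,dt ,
\]
so capacity limits the debt that low real interest rates can support. The proof
relies on the real block having two variables and does not address Calvo
pricing.

\appendix

\section*{Appendix A. The Stable Arm}

This appendix proves Lemma \ref{arm}.

\emph{Existence.} For $x_0=0$, take the steady state. Let $x_0>0$; the case
$x_0<0$ follows by reversing signs. Let $S_+$ be the set of values $p(0)$ for
which $x$ and $p$ are both positive at some date. Let $S_-$ be the set for
which they are both negative at some date. These sets are open, by continuous
dependence on initial values. They are disjoint, by Lemma \ref{sep} with the
steady state as second path.

Clearly $1\in S_+$. If $p(0)<-g(x_0)/r$, then $\dot x$ and $\dot p$ are
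negative initially. They remain negative, because the right-hand sides of
\eqref{sys} fall when $x$ and $p$ fall. Hence $\dot x\le a(p(0))<0$, so $x$
crosses zero and $p(0)\in S_-$.

Since $\mathbb R$ is connected, some $p(0)$ lies in neither set. On its path
$xp\le0$, so $|x|$ is nonincreasing. Thus $x$ stays in $[0,x_0]$, and the path
is bounded.

\emph{Convergence.} Take a nonconstant bounded path and apply \eqref{opp}
twice. Comparison with the steady state gives $xp<0$, so $x$ moves strictly
toward zero and neither variable changes sign. Comparison with the path's own
time shifts shows that $p$ moves in the direction opposite to $x$, hence also
toward zero. The path therefore converges, and its limit is the only rest
point, the origin.

\emph{Uniqueness and continuity.} By \eqref{opp} at date zero, $p(0)$ is unique
and strictly decreasing in $x_0$. Tails of bounded paths are bounded paths, so
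the range of this function contains every value between $p(0)$ and $0$. A
monotone function whose range is an interval is continuous. \qed

\section*{Appendix B. Active Monetary Policy}

This appendix proves part (a) of the Proposition. Under the active rule, $a$ is
concave, positive on $(p_L,0)$, and negative outside $[p_L,0]$. Define the
energy $E=G(x)+W(p)$, where $G(x)=\int_0^xg$ and $W(p)=-\int_0^pa$.
Then\footnote{Viewing a planar system as a Hamiltonian one plus a damping term
is a standard device, which also underlies the bifurcation analysis of
Benhabib, Schmitt-Groh\'e and Uribe (2001). The invariant region in Step 1 and
the equation for $\ddot p$ in Step 3 appear in Piergallini (2026).}
\begin{equation}\label{en}
\dot E=-rp\,\dot x=-rp\,a(p).
\end{equation}
In the region $p\ge p_L$, $E$ is nondecreasing along paths and positive except
at the target.

Since $\dot x$ is bounded above, a path that is not global ends with $x\to-m$.
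It remains to show that a nonconstant global path converges to the trap.

\emph{Step 1: $p-p_L$ eventually has one sign.} Suppose that $p=p_L$ at a date
when $x<x_L$. Then $\dot p=r(p-p_L)+g(x)-g(x_L)$ is negative. It stays
negative, because $x$ falls while $p<p_L$, so $p$ decreases forever. If there
is no such date, every zero of $p-p_L$ has $x>x_L$ and $\dot p>0$, so there is
at most one.

\emph{Step 2: $\dot x$ eventually has one sign.} This is clear if eventually
$p<p_L$. Suppose instead that $p>p_L$ from date $t_0$ on. Then
$E\ge E(t_0)>0$, so the path avoids some square $|x|,|p|\le\delta$. At a zero
of $p$ we have $\dot p=g(x)\ne0$, so $p$ changes sign. Consider an interval
between consecutive zeros on which $p<0$. There $x$ rises from below $-\delta$
to above $\delta$, so by \eqref{en} the energy gains at least $2r\delta^2$. On
the way the path meets $x=0$, where $E=W(p)<W(p_L)$. Since $E$ never decreases,
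there are only finitely many such intervals. So $p$, and with it $\dot x$,
eventually has one sign.

\emph{Step 3: convergence.} Since
$\frac{d}{dt}(e^{-rt}\dot p)=e^{-rt}g'(x)\dot x$, the variable $p$ is
eventually monotone too. Its limit $p_\infty$ lies in $[p_L,0]$, for otherwise
$x\to-\infty$. Then $\dot p=rp+g(x)$ has a limit, which must be zero. So
$g(x)\to-rp_\infty\in[g(0),g(x_L)]$, and the path converges to a rest point.
That point is not the target, because eventually either $p<p_L$ or
$E\ge E(t_0)>0$. \qed

\section*{Appendix C. Heteroclinic Connection}

\emph{Part (b).} Since $\sigma\ge1$,
\[
\lim_{x\to-m}G(x)=\int_{y^*}^{\bar y}\frac{\sigma(y)\Gamma(y)}{y}\,dy
\ge\frac1\gamma\int_{y^*}^{\bar y}
\left[|\eta|\frac{z'(h)}{f'(h)}-|1+\eta|u'(y)\right]dy .
\]
As $dy=f'(h)\,dh$, this is infinite when $z$ is unbounded. On a path that
reaches capacity, $\dot p-rp$ is bounded above, so $p$ has a limit in
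$[-\infty,\infty)$. A finite limit would keep $\dot E$ bounded while
$E\to\infty$ in finite time. Hence $p\to-\infty$.

Now take a path from Section 3.1 that approaches the trap with $p>p_L$, and
extend it backward. Let $E_L$ be the energy of the trap. By \eqref{en},
$E<E_L$ at every date after which $p$ stays above $p_L$. At a last date with
$p=p_L$ we would have $\dot p\ge0$, hence $x\ge x_L$ and $E\ge E_L$. So there is
no such date, and the backward path stays in $\{p\ge p_L,\ E\le E(0)\}$. This
set is compact, because $G\to\infty$ at both ends of $(-m,\infty)$ and
$W\to\infty$ as $p\to\infty$. It does not contain the trap.

By the invariance principle (LaSalle, 1960), if a $C^1$ function is monotone
along a half-orbit that stays in a compact set, the half-orbit approaches an
invariant subset on which the function's time derivative vanishes. Here that
subset has $p\in\{0,p_L\}$, so it consists of rest points, and only the target
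is available. The orbit thus runs from the target to the trap, and each of its
tails is an equilibrium by \eqref{ric}.

\emph{Part (c).} Fix an active rule and $\gamma<1/(r|p_L|)$. Take
\[
u(c)=\ln c,\qquad f(h)=h,\qquad \bar h=1,\qquad \eta=-2,\qquad
z(h)=\varepsilon\bigl(1-\sqrt{1-h}\bigr).
\]
All the assumptions of Section 2 hold, and
$\gamma\Gamma(y)=\varepsilon y/\sqrt{1-y}-1$. The trap exists, and $y_L\to1$ as
$\varepsilon\to0$. Moreover $x_L+m=\ln(1/y_L)$, and for $x\le0$,
\[
G(x)\le\frac\varepsilon\gamma\int_0^1\frac{dy}{\sqrt{1-y}}
=\frac{2\varepsilon}{\gamma}.
\]

Suppose that a nonconstant equilibrium starts so near the target that
$p(0)>p_L$ and $E(0)\le2\varepsilon/\gamma$. By (a) it converges to the trap,
and by Step 1 it stays above $p_L$. Let $t_1$ be the last zero of $p$, or
$t_1=0$ if there is none. At a last zero $x\le0$, so in either case
$E(t_1)\le2\varepsilon/\gamma$. After $t_1$ we have $p_L<p<0$, and $x$ rises to
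$x_L$. By \eqref{en},
\[
0<W(p_L)<E_L\le\frac{2\varepsilon}{\gamma}+r|p_L|\ln\frac1{y_L}.
\]
The right side tends to zero with $\varepsilon$, while $W(p_L)$ does not depend
on $\varepsilon$. For small $\varepsilon$, therefore, no nonconstant
equilibrium starts near the target.\footnote{The original argument (Appendices
E and F) takes it that inflation must fall below $\pi_L$ before output can
reach capacity. When $\Gamma$ is integrable near $\bar y$, output can get there
first.} \qed

\section*{References}

\begin{description}
\item[] Benhabib, J., S. Schmitt-Groh\'e and M. Uribe (2001), ``The Perils of
Taylor Rules,'' \textit{Journal of Economic Theory} 96, 40--69.

\item[] Blanchard, O. J. and C. M. Kahn (1980), ``The Solution of Linear
Difference Models under Rational Expectations,'' \textit{Econometrica} 48,
1305--1311.

\item[] Bohn, H. (1998), ``The Behavior of U.S. Public Debt and Deficits,''
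\textit{Quarterly Journal of Economics} 113, 949--963.

\item[] Brock, W. A. and J. A. Scheinkman (1976), ``Global Asymptotic Stability
of Optimal Control Systems with Applications to the Theory of Economic
Growth,'' \textit{Journal of Economic Theory} 12, 164--190.

\item[] Cass, D. and K. Shell (1976), ``The Structure and Stability of
Competitive Dynamical Systems,'' \textit{Journal of Economic Theory} 12,
31--70.

\item[] Cochrane, J. H. (2011), ``Determinacy and Identification with Taylor
Rules,'' \textit{Journal of Political Economy} 119, 565--615.

\item[] Cochrane, J. H. (2023), \textit{The Fiscal Theory of the Price Level},
Princeton: Princeton University Press.

\item[] Hartman, P. and A. Wintner (1951), ``On the Non-Increasing Solutions of
$y''=f(x,y,y')$,'' \textit{American Journal of Mathematics} 73, 390--404.

\item[] Kaplan, G. (2026), ``A Note on Equilibrium Uniqueness in New Keynesian
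Models and Implications for the Fiscal Theory of the Price Level,''
\textit{Journal of Macroeconomics} 90, 103814.

\item[] LaSalle, J. P. (1960), ``Some Extensions of Liapunov's Second Method,''
\textit{IRE Transactions on Circuit Theory} 7, 520--527.

\item[] Leeper, E. M. (1991), ``Equilibria under `Active' and `Passive'
Monetary and Fiscal Policies,'' \textit{Journal of Monetary Economics} 27,
129--147.

\item[] Piergallini, A. (2026), ``Fiscal Dominance and Global Determinacy,''
arXiv:2610.32963.

\item[] Rockafellar, R. T. (1973), ``Saddle Points of Hamiltonian Systems in
Convex Problems of Lagrange,'' \textit{Journal of Optimization Theory and
Applications} 12, 367--390.

\item[] Rockafellar, R. T. (1976), ``Saddle Points of Hamiltonian Systems in
Convex Lagrange Problems Having a Nonzero Discount Rate,'' \textit{Journal of
Economic Theory} 12, 71--113.

\item[] Rotemberg, J. J. (1982), ``Sticky Prices in the United States,''
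\textit{Journal of Political Economy} 90, 1187--1211.

\item[] Sims, C. A. (1994), ``A Simple Model for Study of the Determination of
the Price Level and the Interaction of Monetary and Fiscal Policy,''
\textit{Economic Theory} 4, 381--399.

\item[] Wa\.zewski, T. (1947), ``Sur un principe topologique de l'examen de
l'allure asymptotique des int\'egrales des \'equations diff\'erentielles
ordinaires,'' \textit{Annales de la Soci\'et\'e Polonaise de Math\'ematique}
20, 279--313.

\item[] Woodford, M. (1995), ``Price Level Determinacy without Control of a
Monetary Aggregate,'' \textit{Carnegie-Rochester Conference Series on Public
Policy} 43, 1--46.
\end{description}

\end{document}
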